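\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Products with $k$-divisible random variables:\\ a proof by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ and $y$ be free random variables such that the moments of $y$ vanish in all orders not divisible by $k$. A theorem of Arizmendi says that $(xy)^k$ has the same moments as $y^kx_1\cdots x_k$, where the $x_j$ are free copies of $x$. We give a short proof from the definition of freeness, with no transforms, cumulants or partitions.

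First, we adjoin a formal inverse of $y$. Then the conjugates $y^{-j}xy^j$, $1\le j\le k$, serve as the free copies, and the two random variables become equal. The proof needs no positivity, no trace and no non-vanishing moments.

Finally, we apply the same argument to diagonally balanced $k$-tuples. For $k=2$ this gives a direct proof of a freeness theorem of Nica and Speicher.
\end{abstract}

\section*{Introduction}

Fix an integer $k\ge1$ and put $q=e^{2\pi i/k}$. We write $\cM^+$ for the set of probability measures on $[0,\infty)$. We write $\cM_k$ for the set of \emph{$k$-symmetric} probability measures, that is, those carried by $\{z\in\comp: z^k\ge0\}$ and invariant under multiplication by $q$. The image of $\nu\in\cM_k$ under $z\mapsto z^k$ is denoted by $\nu^k$. The algebraic counterpart of such a measure is a \emph{$k$-divisible} random variable: an element $y$ of a non-commutative probability space $(\cA,\phi)$ with $\phi(y^n)=0$ whenever $k\nmid n$.

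These variables were studied by Arizmendi \cite{Ar}. His Main Theorem identifies the moments of $(xy)^k$ when $y$ is $k$-divisible and free from $x$. He uses it to define the free multiplicative convolution of a measure in $\cM^+$ with one in $\cM_k$, as well as free additive powers in $\cM_k$.

Two proofs are given in \cite[Section 7]{Ar}. The first is a computation with $S$-transforms. For this, Voiculescu's transform \cite{Vo} must be extended to series in $z^{1/k}$, and its multiplicativity must be proved in that setting, following Raj Rao and Speicher \cite{RS}. The transforms are defined when $\phi(x)\neq0$ and $\phi(y^k)>0$. The second proof is for tracial $\phi$. It iterates a freeness result which rests on free cumulants and on the formula of Krawczyk and Speicher \cite{KS} for products as arguments. When $y^k=1$, the theorem also follows from a moment formula of Arizmendi and Vargas \cite{AV}, obtained by describing the Kreweras complements of $k$-divisible non-crossing partitions.

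The proof given here uses only the definition of freeness. If $y$ is invertible, then
\[
(xy)^k=y^k\,(y^{-k}xy^{k})\,(y^{-(k-1)}xy^{k-1})\cdots(y^{-1}xy),
\]
and it suffices to see that the $k+1$ factors on the right are free and have the right moments.

Factorizations of this kind are well known. In the free group on $x$ and $y$, the factors form a Schreier basis of a subgroup of index $k$. For a Haar unitary $y$, their freeness is a lemma of Haagerup and Larsen \cite[Lemma 3.7]{HL}, who used it to study powers of $R$-diagonal elements. This is the closest earlier argument we know, and Lemma \ref{conj} below is an algebraic form of it.

What we add is the observation that the argument applies to \emph{every} $k$-divisible $y$. The theorem involves only non-negative powers of $y$, so we may adjoin an inverse and declare all negative moments to be zero. After this, $k$-divisibility is all that the freeness of the factors requires.

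Section 1 states the results, and Section 2 recalls the definition of freeness and two basic facts about it. We prove the lemma on conjugates in Section 3 and the Main Theorem in Section 4. Section 5, which is not needed for the Main Theorem, treats diagonally balanced $k$-tuples.

\section{Statement of Results}

First, we prove Arizmendi's theorem in an arbitrary non-commutative probability space.

\begin{mthm}
Let $x,y\in(\cA,\phi)$ be free, with $y$ $k$-divisible. Suppose that each of $x_1,\dots,x_k$ has the same moments as $x$, and that $y^k,x_1,\dots,x_k$ are free. Then
\[
\phi\big((xy)^{kn}\big)=\phi\big((y^kx_1\cdots x_k)^n\big)\qquad\text{for all }n\ge1.
\]
\end{mthm}

In \cite{Ar} the elements $x,x_1,\dots,x_k$ are also assumed positive, which we do not need. The two freeness hypotheses are implicit in the statement there and are used in both proofs. As in \cite{Ar}, the theorem leads to the relation $(\mu\boxtimes\nu)^k=\nu^k\boxtimes\mu^{\boxtimes k}$ for compactly supported $\mu\in\cM^+$ and $\nu\in\cM_k$; see Corollary \ref{convolution}.

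Second, when $\phi$ is a trace, the same proof works with the $k$ factors $y$ replaced by a diagonally balanced $k$-tuple; see Theorem \ref{tuples}. The case $k=2$ contains a theorem of Nica and Speicher \cite[Theorem 1.14]{NS97}. They proved it with non-crossing partitions, and remarked that they had not been able to find a simple proof from the definition of freeness.

\section{Preliminaries on Free Probability}

A \emph{non-commutative probability space} $(\cA,\phi)$ is a unital complex algebra $\cA$ with a linear functional $\phi$ such that $\phi(1)=1$. The \emph{moments} of $a\in\cA$ are the numbers $\phi(a^n)$, and $a$ is \emph{centered} if $\phi(a)=0$. All subalgebras contain $1$.

\begin{defi}
Let $(\cA_i)_{i\in I}$ be subalgebras of $\cA$. A product $a_1\cdots a_r$, with $r\ge1$ and $a_l\in\cA_{i_l}$, is \textbf{alternating} if $i_l\neq i_{l+1}$ for all $l<r$. The subalgebras are \textbf{free} if every alternating product of centered elements is centered. Elements or subsets of $\cA$ are free if the subalgebras they generate are free.
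\end{defi}

We use two standard facts \cite[Lectures 5 and 6]{NS06}, and recall their short proofs.

\begin{prop}\label{basic}\leavevmode
\begin{enumerate}[{\rm (1)}]
\item If $(\cA_i)_{i\in I}$ are free, then the value of $\phi$ on any product of their elements is determined by the restrictions $\phi|_{\cA_i}$.
\item Any two non-commutative probability spaces embed, preserving their functionals, as free subalgebras of a third one.
\end{enumerate}
\end{prop}

\begin{proof}
(1) After merging neighbours, we may assume that the product $a_1\cdots a_r$ is alternating. Expanding $\phi\big((a_1-\phi(a_1))\cdots(a_r-\phi(a_r))\big)=0$ expresses $\phi(a_1\cdots a_r)$ through shorter products, and we use induction on $r$.

(2) As a vector space, the unital free product of the two algebras is the direct sum of $\comp1$ and of all alternating tensor products of the kernels of the two functionals. Take as functional the projection onto $\comp1$.
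\end{proof}

\section{Freeness and conjugation}

The following lemma is the only place where freeness has to be checked.

\begin{lem}\label{conj}
Let $\cB$ and $\cC$ be free subalgebras of $(\cA,\phi)$, and let $\cD$ be a subalgebra of $\cC$. Suppose that $t_1,\dots,t_k$ are invertible in $\cC$ and satisfy
\begin{equation}\label{orth}
\phi(t_i\,d\,t_j^{-1})=\delta_{ij}\,\phi(d)\qquad\text{for all }d\in\cD\text{ and }1\le i,j\le k.
\end{equation}
Then
\begin{enumerate}[{\rm (1)}]
\item $\phi(t_j^{-1}bt_j)=\phi(b)$ for all $b\in\cB$ and all $j$;
\item the subalgebras $\cD,\ t_1^{-1}\cB t_1,\ \dots,\ t_k^{-1}\cB t_k$ are free.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\ge1$, and let $b_1,\dots,b_r\in\cB$ and $c_1,\dots,c_{r-1}\in\cC$ be centered. Then
\begin{equation}\label{ends}
\phi(c_0b_1c_1\cdots c_{r-1}b_rc_r)=0\qquad\text{for arbitrary }c_0,c_r\in\cC.
\end{equation}
Indeed, writing each of $c_0$ and $c_r$ as a scalar plus a centered element gives four terms, each a multiple of an alternating product of centered elements of $\cB$ and $\cC$.

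(1) Apply \eqref{ends} to $t_j^{-1}(b-\phi(b))t_j$.

(2) Let $w$ be an alternating product of centered elements of these $k+1$ subalgebras. If $w$ is a single factor from $\cD$, there is nothing to prove. Otherwise
\[
w=d_0\,(t_{j_1}^{-1}b_1t_{j_1})\,d_1\,(t_{j_2}^{-1}b_2t_{j_2})\cdots(t_{j_r}^{-1}b_rt_{j_r})\,d_r,\qquad r\ge1,
\]
where each $d_l$ is either a centered factor from $\cD$ or an inserted $1$. The $b_l\in\cB$ are centered, by (1). For $1\le l<r$, the element standing between $b_l$ and $b_{l+1}$ is
\[
c_l=t_{j_l}\,d_l\,t_{j_{l+1}}^{-1}\in\cC .
\]
If $j_l\ne j_{l+1}$, then $\phi(c_l)=0$ by \eqref{orth}. If $j_l=j_{l+1}$, then $d_l$ is a centered factor because $w$ is alternating, and \eqref{orth} gives $\phi(c_l)=\phi(d_l)=0$. Hence $\phi(w)=0$ by \eqref{ends}.
\end{proof}

\section{The Main Theorem and a first consequence}

\subsection{Proof of the Main Theorem}

\begin{mthm}
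Let $x,y\in(\cA,\phi)$ be free, with $y$ $k$-divisible. Suppose that each of $x_1,\dots,x_k$ has the same moments as $x$, and that $y^k,x_1,\dots,x_k$ are free. Then
\begin{equation}\label{main}
\phi\big((xy)^{kn}\big)=\phi\big((y^kx_1\cdots x_k)^n\big)\qquad\text{for all }n\ge1.
\end{equation}
\end{mthm}

\begin{proof}
Define $\psi$ on the polynomials $\cB=\comp[X]$ and on the Laurent polynomials $\cC=\comp[Y,Y^{-1}]$ by
\[
\psi(X^m)=\phi(x^m),\quad \psi(Y^m)=\phi(y^m)\quad(m\ge0),\qquad\quad \psi(Y^m)=0\quad(m<0).
\]
By Proposition \ref{basic}(2), we may regard $\cB$ and $\cC$ as free subalgebras of one space, with functional $\psi$. Note that $\psi(Y^m)=0$ for every integer $m$ not divisible by $k$.

Put $\cD=\comp[Y^k]$, and for $1\le j\le k$ put $t_j=Y^{k+1-j}$ and $X_j=t_j^{-1}Xt_j$. Condition \eqref{orth} holds because $t_iY^{km}t_j^{-1}=Y^{km+j-i}$ and $|j-i|<k$. By Lemma \ref{conj}, each $X_j$ has the moments of $x$, and $Y^k,X_1,\dots,X_k$ are free. Since $t_1=Y^k$, $t_jt_{j+1}^{-1}=Y$ and $t_k=Y$, the product telescopes:
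\[
Y^kX_1\cdots X_k=(XY)^k .
\]
Applying Proposition \ref{basic}(1) in the first and last steps, we get
\[
\phi\big((xy)^{kn}\big)=\psi\big((XY)^{kn}\big)=\psi\big((Y^kX_1\cdots X_k)^n\big)=\phi\big((y^kx_1\cdots x_k)^n\big).\qedhere
\]
\end{proof}

\begin{rem}
The inverse of $Y$ is purely formal. The element $y$ itself may be semicircular or even nilpotent, and $\psi$ need not come from a measure. This does no harm, since Proposition \ref{basic} and Lemma \ref{conj} hold for arbitrary unital linear functionals.
\end{rem}

\subsection{Free multiplicative convolution}

We now derive the application for which the theorem was proved in \cite{Ar}. Recall that for compactly supported $\mu_1,\dots,\mu_r\in\cM^+$, the convolution $\mu_1\boxtimes\cdots\boxtimes\mu_r$ is the compactly supported measure in $\cM^+$ with the moments of $a_1\cdots a_r$, where the $a_i$ are free and $a_i$ has the moments of $\mu_i$ \cite[Lecture 14]{NS06}.

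\begin{cor}\label{convolution}
Let $\mu\in\cM^+$ and $\nu\in\cM_k$ have compact support, and let $x,y$ be free elements with the moments of $\mu,\nu$ respectively. Exactly one measure $\mu\boxtimes\nu\in\cM_k$ has the moments of $xy$, and
\[
(\mu\boxtimes\nu)^k=\nu^k\boxtimes\mu^{\boxtimes k}.
\]
\end{cor}

\begin{proof}
The map $\rho\mapsto\rho^k$ is a bijection from $\cM_k$ onto $\cM^+$. Let $\rho\in\cM_k$ satisfy $\rho^k=\nu^k\boxtimes\mu^{\boxtimes k}$. Adjoining free copies $x_1,\dots,x_k$ of $x$ and applying the Main Theorem, we see that $\rho$ and $xy$ have the same moments in all orders divisible by $k$.

The other moments of $\rho$ vanish by symmetry. So do those of $xy$: the element $qy$ is free from $x$ and has the moments of $y$, whence $q^n\phi((xy)^n)=\phi((xy)^n)$ by Proposition \ref{basic}(1). Uniqueness holds because the compactly supported measure $\rho^k$ is determined by its moments.
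\end{proof}

\section{Diagonally balanced $k$-tuples}

The following notion comes from \cite{NS97} for $k=2$ and from \cite{Ar} in general.

\begin{defi}
A $k$-tuple $(s_1,\dots,s_k)$ in $(\cA,\phi)$ is \textbf{diagonally balanced} if, with indices read modulo $k$, we have $\phi(s_{i+1}s_{i+2}\cdots s_{i+n})=0$ for all $i$ and all $n\ge1$ not divisible by $k$.
\end{defi}

Thus $y$ is $k$-divisible exactly when $(y,\dots,y)$ is diagonally balanced. To treat general tuples, we replace the Laurent polynomials by the algebra of a free group.

\begin{thm}\label{tuples}
Let $\phi$ be a trace, and let $(s_1,\dots,s_k)$ be a diagonally balanced $k$-tuple such that $\{s_1,\dots,s_k\}$ is free from a subalgebra $\cB$. Put $s=s_1\cdots s_k$.
\begin{enumerate}[{\rm (1)}]
\item The set $\{s_1b_1s_2\cdots b_{k-1}s_k: b_1,\dots,b_{k-1}\in\cB\}$ is free from $\cB$.
\item Let $b_1,\dots,b_k\in\cB$. If $s,b_1',\dots,b_k'$ are free and each $b_j'$ has the moments of $b_j$, then $s_1b_1\cdots s_kb_k$ and $sb_1'\cdots b_k'$ have the same moments.
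\end{enumerate}
\end{thm}

\begin{proof}
Let $\cC$ be the group algebra of the free group on $S_1,\dots,S_k$. On positive words, including the empty one, put $\psi(S_{i_1}\cdots S_{i_n})=\phi(s_{i_1}\cdots s_{i_n})$. Let $\psi$ vanish on all other group elements. Embed $(\cB,\phi)$ and $(\cC,\psi)$ freely in one space, with functional $\psi$. By Proposition \ref{basic}(1), the $S_i$ and the $s_i$ have the same mixed moments with $\cB$, so we may work with the $S_i$.

Put $S=S_1\cdots S_k$, $\cD=\comp[S]$ and $t_j=S_{j+1}\cdots S_k$ for $1\le j\le k$, so that $t_k=1$. Let $m\ge0$. If $mk+j\ge i$, then, with indices modulo $k$,
\[
t_iS^mt_j^{-1}=S_{i+1}S_{i+2}\cdots S_{mk+j},
\]
a positive word of length $mk+j-i$. For $i\neq j$ this word is centered, since the tuple is diagonally balanced. For $i=j$ it is a cyclic rotation of $S^m$, so its value is $\psi(S^m)$, since $\phi$ is a trace. If $mk+j<i$, then $i\ne j$ and $t_iS^mt_j^{-1}$ is the inverse of a non-empty positive word, so it is centered by definition. Thus \eqref{orth} holds.

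Write $\theta_j(b)=t_j^{-1}bt_j$. By Lemma \ref{conj}, each $\theta_j$ preserves moments on $\cB$, and $\cD,\theta_1(\cB),\dots,\theta_k(\cB)$ are free. Moreover,
\[
S_1b_1S_2b_2\cdots S_kb_k=S\,\theta_1(b_1)\cdots\theta_k(b_k).
\]
Together with Proposition \ref{basic}(1), this proves (2). Taking $b_k=1$ shows that the set in (1) lies in the algebra generated by $\cD,\theta_1(\cB),\dots,\theta_{k-1}(\cB)$. Each member of a free family of subalgebras is free from the algebra generated by the others \cite[Lecture 5]{NS06}. Since $\theta_k(\cB)=\cB$, this proves (1).
\end{proof}

\begin{rem}
For $k=2$, part (1) is \cite[Theorem 1.14]{NS97}. For general $k$ it corresponds to \cite[Theorem 1.3]{Ar}, which is stated for a single product and without a trace. Our proof of Theorem \ref{tuples} uses the trace only to give the cyclic rotations of $s^m$ the same value. For the tuple $(y,\dots,y)$ these rotations coincide, which is why the Main Theorem needs no trace.
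\end{rem}

\end{document}
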